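\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tn}[2]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert_{#2}}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathsf T}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Zero Mach Number Limit in the Wave Zone:\\ The Power Laws of Lighthill and Curle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the sound emitted by a three-dimensional barotropic fluid that is set in motion from rest at small Mach number $\eps$. On any time interval where the limiting incompressible flow is smooth, we prove a pointwise multipole expansion of the pressure and the velocity, valid out to the wave zone. It yields Lighthill's eighth power law for the Euler and Navier--Stokes equations, and Curle's sixth power law for inviscid flow around an obstacle, with the exact coefficients and a relative error of order $\eps$. The flow may be of any size. An example shows that an unforced flow does radiate at the order predicted by Lighthill.
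\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The compressible equations and aerodynamic sound}

Let $\eps$ be the Mach number. The density $\rho$ and the velocity $u$ of a barotropic fluid in $\Omega=\R^3\setminus K$ satisfy
\begin{equation*}\tag{CF}\label{CF}
\begin{cases}
\dt\rho+\dv(\rho u)=0,\\
\dt(\rho u)+\dv(\rho u\otimes u)+\eps^{-2}\nabla p(\rho)=\nu Lu+\rho f,\\
(\rho,u)=(1,0)\quad\text{for } t\le0.
\end{cases}
\end{equation*}
Here $L=\Delta+\lambda\nabla\dv$ with $\lambda\ge0$. The pressure law is smooth on $(0,\infty)$, with $p'>0$ and $p'(1)=1$, and the force is $f\in C_c^\infty((0,\infty)\times\overline\Omega)$. We consider two situations.
\begin{itemize}
\item[(W)] \emph{Whole space:} $K=\emptyset$ and $0\le\nu\le1$.
\item[(O)] \emph{Obstacle:} $K$ is compact with smooth boundary, $\Omega$ is connected, $\nu=0$, and $u\cdot n=0$ on $\partial\Omega$. The unit normal $n$ points into the fluid.
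\end{itemize}
Starting from rest excludes incoming sound, so all sound is produced by the motion. The limit system, with $v\cdot n=0$ on $\partial\Omega$ in case (O), is
\begin{equation*}\tag{IF}\label{IF}
\dt v+v\cdot\nabla v+\nabla q=\nu\Delta v+f,\qquad \dv v=0,\qquad v=0\quad\text{for }t\le0.
\end{equation*}

In 1952 Lighthill \cite{Li} rewrote \eqref{CF} as a wave equation with a quadrupole source. He concluded that a free flow of speed $U$ and size $\ell$ radiates a power proportional to $\rho_0U^8\ell^2/c^5$, where $c$ is the sound speed. In our units this is $\eps^5$. Curle \cite{Cu} found that a fluctuating force on a body radiates $\rho_0U^6\ell^2/c^3$, that is, $\eps^3$. These laws are the basis of aeroacoustics; see \cite{Po,Mo,Ho}.

Their derivation is formal. The source contains the unknown solution and is not compactly supported, yet it is replaced by the incompressible one and treated as a point. Crow \cite{Cr} pointed out the difficulties with these steps and recast the problem in terms of matched asymptotic expansions, again formally. The effect is also very small. In the wave zone $|x|\sim1/\eps$, the quadrupole changes the density by an amount of order $\eps^5$ and the velocity by an amount of order $\eps^4$.

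The rigorous theory of the low Mach number limit does not reach this scale. Klainerman and Majda \cite{KM1,KM2} proved convergence to \eqref{IF} and justified linear acoustics as the first correction. Schochet \cite{Sc} treated bounded domains. In unbounded domains, Ukai \cite{Uk}, Isozaki \cite{Is} and Desjardins--Grenier \cite{DG} showed that the sound contained in the initial data disperses. Recent results, such as \cite{LT2,OW}, also concern convergence to the limit flow. The closest works are those of Layton--Novotn\'y \cite{LN} and Feireisl--Novotn\'y \cite{FN}, which derive acoustic analogies for weak solutions as leading-order approximations. To our knowledge, neither the radiated field in the wave zone nor the power laws have been derived rigorously from \eqref{CF}. For related radiation formulas in kinetic theory, see \cite{BKRR}.

In this work we prove both laws. The starting point is the method that Liu and Titi \cite{LT} used for the compressible primitive equations. Following Hoff \cite{Hf}, they subtract the incompressible velocity together with $\eps^2$ times the incompressible pressure. They then show that the remainder is of order $\eps$, in an energy that contains time derivatives, for as long as the limit flow is regular. We carry this out for derivatives of every order, in the spirit of Kreiss \cite{Kr}, and use the div--curl argument of \cite{Sc} at the boundary.

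An error of order $\eps$ is far larger than the sound. However, it keeps the scaled pressure and all its derivatives bounded in $L^2$. This bound gives one power of spatial decay, uniformly in $\eps$, and Lighthill's equation then improves the decay to the natural rate. After that, the source is needed only to leading order.

\subsection{The radiation problem and main theorems}

We fix $T>0$ and assume that \eqref{IF} has a solution with
\begin{equation}\label{smooth}
v,q\in C^\infty([0,T];H^k(\Omega))\qquad\text{for every }k.
\end{equation}
No smallness is required. The condition on $q$ is a normalization; see Section \ref{sec:limit}. Set
\begin{equation}\label{ansatz}
P:=\frac{p(\rho)-p(1)}{\eps^2}=q+\frac\theta\eps,\qquad u=v+\psi,\qquad \sigma:=\frac{\rho-1}{\eps^2}.
\end{equation}
The total force on the incompressible fluid and, in case (W), its quadrupole strength are
\begin{equation*}
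F(t):=\int_\Omega f\,dx+\int_{\partial\Omega}q\,n\,dS,\qquad
M_{ij}(t):=\int_{\R^3}\Bigl(v_iv_j+\frac{x_if_j+x_jf_i}2\Bigr)dx.
\end{equation*}
Let $I(t):=\int_0^tF$ and $N(t):=\int_0^tM$. All four functions vanish for $t\le0$. With summation over repeated indices, define the outgoing waves
\begin{equation*}
\Phi_1(t,X):=\partial_{X_i}\frac{I_i(t-|X|)}{4\pi|X|},\qquad
\Phi_2(t,X):=-\partial_{X_i}\partial_{X_j}\frac{N_{ij}(t-|X|)}{4\pi|X|},
\end{equation*}
and put $\phi_1(t,x):=\eps^2\Phi_1(t,\eps x)$ and $\phi_2(t,x):=\eps^3\Phi_2(t,\eps x)$. Errors are measured by the weight
\[
\varpi(x):=(1+|x|^2)^{-1/2}+\eps.
\]

The first statement concerns the limit system. It shows that our setting contains every unforced flow in $\R^3$ whose initial vorticity is smooth and compactly supported. We write $\mathbb P$ for the Leray projector.

\begin{theorem}[Incompressible flows generated from rest]\label{thm:limit}
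Consider case {\rm(W)}.

{\rm(a)} For every $A_0\in C_c^\infty(\R^3;\R^3)$ there is a force $f$, vanishing for $t\ge1$, such that $v$ is smooth on $[0,1]$, $v(1)=\mathbb PA_0$ and $I(1)=\int A_0\,dx$.

{\rm(b)} If $\nu=0$, one can choose $A_0$ with $\int A_0\,dx=0$ such that $v$ is smooth for all time and $M''\not\equiv0$ on $(1,\infty)$.
\end{theorem}

Our main results are the next two theorems.

\begin{theorem}[Multipole expansion]\label{thm:field}
Assume \eqref{smooth}. There are $\eps_0,C>0$ such that, for $\eps\le\eps_0$, system \eqref{CF} has a unique smooth solution on $[0,T]$. For $t\le T$ and $x\in\Omega$ with $|x|\ge1$, it satisfies
\begin{equation}\label{dipole}
|P+\dt\phi_1|\le C\varpi^3,\qquad |u-\nabla\phi_1|\le C\varpi^4.
\end{equation}
In case {\rm(W)}, moreover,
\begin{equation}\label{quadrupole}
|P+\dt(\phi_1+\phi_2)|\le C\varpi^4,\qquad |u-\nabla(\phi_1+\phi_2)|\le C\varpi^5.
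\end{equation}
The constants depend on $\nu$ only through bounds for finitely many of the norms in \eqref{smooth}.
\end{theorem}

For $R>0$ and $k=1,2$, let
\[
S_k(s,R):=\frac12\int_{|X|>R}\bigl|\nabla_X\bigl[\Phi_k(s+|X|,X)\bigr]\bigr|^2dX.
\]
This is the energy stored in the near field. It is a polynomial in $1/R$ without constant term. Its coefficients are quadratic in $I$, respectively $N$, and their derivatives at time $s$.

\begin{theorem}[Power laws]\label{thm:power}
Assume \eqref{smooth} and fix $R>0$. Write $s=t-R$ for the retarded time and $\omega=x/|x|$. The following hold as $\eps\to0$, uniformly in $t\le T$.

{\rm(a) (Sixth power law.)} In both cases,
\begin{equation}\label{six}
\int_{|x|=R/\eps}P\,u\cdot\omega\,dS=\eps^3\Bigl(\frac{|F'(s)|^2}{12\pi}+\partial_sS_1(s,R)\Bigr)+O(\eps^4).
\end{equation}

{\rm(b) (Eighth power law.)} In case {\rm(W)}, suppose that $F=0$ on $[t_0,T]$. Let $\bar u:=\nabla\partial_i\frac{I_i(t_0)}{4\pi|x|}$ be the steady flow due to the impulse. Then, for $s\ge t_0$,
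\begin{equation}\label{eight}
\int_{|x|=R/\eps}P\,(u-\bar u)\cdot\omega\,dS=\eps^5\Bigl(\frac{2|M''(s)|^2+(\tr M''(s))^2}{60\pi}+\partial_sS_2(s,R)\Bigr)+O(\eps^6).
\end{equation}
The left-hand side may be replaced by the total energy flux of \eqref{CF} through the sphere in {\rm(a)}, and also in {\rm(b)} if $I(t_0)=0$.
\end{theorem}

\begin{remark}
Suppose that $\nu=0$, that $f=0$ for $t\ge t_0$, and that $v$ is globally smooth. Then $\tr M$ is constant for $t\ge t_0$. Denoting the left-hand side of \eqref{eight} by $\mathcal W^\eps(t,R)$, we obtain Lighthill's formula
\[
\lim_{R\to\infty}\lim_{\eps\to0}\eps^{-5}\mathcal W^\eps(s+R,R)=\frac1{30\pi}\sum_{i,j}\Bigl(\frac{d^2}{ds^2}\int v_iv_j\,dx\Bigr)^2,\qquad s>t_0.
\]
By Theorem \ref{thm:limit}(b), this limit can be positive. Hence the exponent $5$ is sharp for unforced flows.
\end{remark}

If the initial pressure is not adjusted to the flow, a pulse leaves the source at $t=0$. The same quadrupole field is then found in a weaker sense.

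\begin{theorem}[Initial pressure not adjusted]\label{thm:cauchy}
In case {\rm(W)}, let $f=0$, and let $(v,q)$ be a solution of the incompressible equations that satisfies \eqref{smooth}, with any initial value $v_0$. For small $\eps$, the compressible equations with $(\rho,u)(0)=(1,v_0)$ have a smooth solution on $[0,T]$. Extend $\rho-1$ and $M$ by zero to $t<0$. Then
\[
\eps^{-5}\bigl(\rho(t,X/\eps)-1\bigr)\longrightarrow\partial_{X_i}\partial_{X_j}\frac{M_{ij}(t-|X|)}{4\pi|X|}\qquad\text{in }\mathcal D'((-\infty,T)\times\R^3).
\]
\end{theorem}

\begin{remark}
The coefficients above are those predicted in \cite{Li,Cu}; our contribution is the proof. For $\eps=0$, the terms in \eqref{quadrupole} reduce to known spatial asymptotics of incompressible flows; compare \cite{BV}. We do not treat viscous no-slip obstacles or entropy variations, and our constants depend on $T$.
\end{remark}

Section \ref{sec:prelim} collects notation and linear estimates. Sections \ref{sec:apriori} and \ref{sec:decay} establish regularity and spatial decay, uniformly in $\eps$. Theorems \ref{thm:field}--\ref{thm:cauchy} are proved in Section \ref{sec:mach}, and Theorem \ref{thm:limit} in Section \ref{sec:limit}.

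\section{Preliminaries}\label{sec:prelim}

The symbol $\lesssim$ hides constants independent of $\eps\le1$. Multi-indices $\alpha$ refer to $(t,x)$, and $\partial$ denotes any first-order derivative. At a fixed time, let
\[
\tn gm^2:=\sum_{|\alpha|\le m}\|\partial^\alpha g\|_{L^2(\Omega)}^2.
\]
The product of functions in $H^k$ and $H^l$ belongs to $L^2$ when $k,l\ge0$ and $k+l\ge2$. Therefore $\tn\cdot m$ is an algebra norm for $m\ge2$, and for $m\ge3$,
\begin{equation}\label{comm}
\|[\partial^\alpha,g]\partial h\|_{L^2}\lesssim\tn{\partial g}{m-1}\tn hk,\qquad |\alpha|\le k,\quad k\in\{m-1,m\}.
\end{equation}

We use two classical facts.
\begin{itemize}
\item For fixed $\eps$, system \eqref{CF} has a unique local smooth solution, and all derivatives of $(\rho-1,u)$ are continuous in time with values in $L^2$. It can be continued as long as $\tn{(\rho-1,u)}3$ is bounded and $\rho$ stays in a compact subset of $(0,\infty)$. See \cite{Ma,MN} for case (W). In case (O), finite propagation speed reduces the problem to a bounded domain, where \cite{Sc} applies. The compatibility conditions hold because the motion starts from rest.
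\item If $w\cdot n=0$ on $\partial\Omega$, then, by \cite{BB} and a cutoff,
\begin{equation}\label{divcurl}
\|w\|_{H^{k+1}}\lesssim\|\dv w\|_{H^k}+\|\curl w\|_{H^k}+\|w\|_{L^2}.
\end{equation}
\end{itemize}

We write $g=\OO(\varpi^k)$ if, for every $\alpha$, there are $C_\alpha,\eps_\alpha>0$ with $|\partial^\alpha g|\le C_\alpha\varpi^k$ on $[0,T]\times\Omega$ for $\eps\le\eps_\alpha$. The same convention applies to other bounds stated for all derivatives. Each step below costs finitely many derivatives, so a single $\eps_0$ serves for the theorems. The plain symbol $O(\cdot)$ carries no information on derivatives.

We have $\eps\le\varpi$ and $\varpi(y)\lesssim(1+|x-y|)\varpi(x)$. By the second inequality and Duhamel's formula, a bounded smooth function $w$ that vanishes for $t\le0$ satisfies
\begin{equation}\label{heat}
(\dt-\nu\Delta)w=\OO(\varpi^k)\quad\Longrightarrow\quad w=\OO(\varpi^k),
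\end{equation}
uniformly in $\nu\in[0,1]$. In case (O), this is just integration in time.

The solution of $(\eps^2\dt^2-\Delta)w=h$ in $\R^3$ that vanishes for $t\le0$ is
\[
G[h](t,x):=\int\frac{h(t-\eps|x-y|,y)}{4\pi|x-y|}\,dy.
\]
Only points with $\eps|x-y|\le T$ contribute. For a function $\kappa$ of time, put $\Gamma[\kappa](t,z):=\kappa(t-\eps|z|)/(4\pi|z|)$. Then
\begin{equation}\label{kernel}
|\nabla_z^j\Gamma[\kappa](t,z)|\lesssim\|\kappa\|_{C^j}\,\varpi(x)^{1+j}\qquad\text{if }|z|\ge|x|/2\ge1.
\end{equation}

\begin{lemma}\label{lm:far}
Let $r=|x|\ge1$. Let $h(t,y)$ be smooth and vanish for $t\le0$ and for $|y|\le r/4$. Put $h^*:=\sup_{t\le T}(|h|+|\dt h|)$. Then
\begin{equation}\label{far1}
|\nabla G[h](t,x)|\lesssim\varpi(x)^2\,\|\varpi^{-2}h^*\|_{L^2\cap L^\infty}.
\end{equation}
If $h^*\lesssim\varpi^k$ with $k>2$, then
\begin{equation}\label{far2}
|G[h](t,x)|\lesssim\varpi(x)^{k-2},\qquad|\nabla G[h](t,x)|\lesssim\varpi(x)^{k-1}.
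\end{equation}
\end{lemma}

\begin{proof}
Let $D:=\{y:|y|\ge r/4,\ \eps|x-y|\le T\}$. Since $\eps\lesssim|x-y|^{-1}$ on $D$,
\[
|\nabla^jG[h](t,x)|\lesssim\int_D\frac{h^*(y)}{|x-y|^{1+j}}\,dy,\qquad j=0,1.
\]
On $D$ we have $\varpi(y)\lesssim\varpi(x)$. Also $|z|^{-2}\in L^1+L^2$, which gives \eqref{far1}. For \eqref{far2}, use $\varpi(y)^k\lesssim|y|^{-k}+\eps^k$. The two resulting integrals are $\lesssim r^{2-j-k}$ and $\lesssim\eps^{k+j-2}$.
\end{proof}

\section{$\eps$-independent a priori estimates}\label{sec:apriori}

The aim of this section is the following.

\begin{proposition}\label{prop:reg}
For each $m\ge3$ and all sufficiently small $\eps$, the solution of \eqref{CF} exists on $[0,T]$ and satisfies
\begin{equation}\label{reg}
\sup_{t\le T}\tn{(\psi,\theta)}m\lesssim\eps.
\end{equation}
Consequently, for every $m$ and $\alpha$,
\begin{equation}\label{reg2}
\tn{(u,P,\sigma)}m\lesssim1,\qquad\tn{\dv u}m\lesssim\eps^2,\qquad\|\partial^\alpha(P-q)\|_{L^\infty}\lesssim\eps.
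\end{equation}
\end{proposition}

Let $a:=1/(\rho p'(\rho))$ and $D_t:=\dt+u\cdot\nabla$. The continuity equation reads
\begin{equation}\label{cont}
\eps^2aD_tP+\dv u=0.
\end{equation}
By \eqref{ansatz}, the perturbation $Z:=(\psi,\theta)$ vanishes for $t\le0$ and solves
\begin{equation}\label{pert}
\begin{cases}
\rho D_t\psi+\eps^{-1}\nabla\theta-\nu L\psi=H_1:=-\rho\,\psi\cdot\nabla v+(\rho-1)(\nabla q-\nu\Delta v),\\
aD_t\theta+\eps^{-1}\dv\psi=H_2:=-\eps aD_tq.
\end{cases}
\end{equation}
We work on a time interval where $\tn Zm\le1$. Both $\rho$ and $a$ are smooth functions of $\eps^2q+\eps\theta$, equal to $1$ at the origin. Hence, for small $\eps$,
\begin{equation}\label{coef}
\tn um\lesssim1,\qquad\tn{(\rho-1,a-1)}m\lesssim\eps,\qquad\tn{(H_1,H_2)}m\lesssim\tn Zm+\eps.
\end{equation}

\subsection{Temporal derivatives}

Call $\alpha$ \emph{admissible} if $|\alpha|\le m$ and, in case (O), $\partial^\alpha$ is a pure time derivative. Define
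\[
\mathcal E_1:=\sum_{\alpha\text{ admissible}}\int_\Omega\bigl(\rho|\partial^\alpha\psi|^2+a|\partial^\alpha\theta|^2\bigr)dx.
\]

\begin{lemma}\label{lm:time}
We have $\frac d{dt}\mathcal E_1\lesssim\tn Zm^2+\eps^2$.
\end{lemma}

\begin{proof}
Apply $\partial^\alpha$ to \eqref{pert} and take the inner product with $\partial^\alpha Z$. The terms of order $\eps^{-1}$ have constant coefficients, and $\partial^\alpha\psi\cdot n=0$ in case (O), so they cancel. The viscous term is dissipative. Since $u\cdot n=0$, the transport terms leave only $\frac12\int(\dt a+\dv(au))|\partial^\alpha\theta|^2$, whose coefficient is bounded. The commutators
\[
[\partial^\alpha,\rho]\dt\psi,\quad[\partial^\alpha,\rho u]\cdot\nabla\psi,\quad[\partial^\alpha,a]\dt\theta,\quad[\partial^\alpha,au]\cdot\nabla\theta
\]
are bounded in $L^2$ by $C\tn Zm$, by \eqref{comm}. The sources are bounded in \eqref{coef}.
\end{proof}

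\subsection{Spatial derivatives}

In case (W), $\mathcal E_1$ is equivalent to $\tn Zm^2$, and we put $\mathcal E_2:=0$. In case (O), put $\mathcal E_2:=\tn{\curl\psi}{m-1}^2$.

\begin{lemma}\label{lm:space}
For small $\eps$, we have $\frac d{dt}\mathcal E_2\lesssim\tn Zm^2$ and $\tn Zm^2\lesssim\mathcal E_1+\mathcal E_2+\eps^2$.
\end{lemma}

\begin{proof}
Only case (O) needs an argument. The field $\rho^{-1}\nabla P$ is a gradient, so
\[
D_t\curl\psi=-[\curl,u\cdot\nabla]\psi-\curl(\psi\cdot\nabla v).
\]
The right-hand side is bounded in $\tn\cdot{m-1}$ by $C\tn\psi m$. Differentiating up to $m-1$ times, and using \eqref{comm} and $u\cdot n=0$, gives the first inequality.

Next, \eqref{pert} and \eqref{coef} give
\[
\tn{\nabla\theta}{m-1}+\tn{\dv\psi}{m-1}\lesssim\eps(\tn Zm+\eps).
\]
Applying \eqref{divcurl} to $\dt^j\psi$ for $j\le m-1$, we get
\[
\tn Zm^2\lesssim\mathcal E_1+\mathcal E_2+\eps^2\tn Zm^2+\eps^4.
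\]
The third term on the right is absorbed for small $\eps$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:reg}}

The sum $\mathcal E:=\mathcal E_1+\mathcal E_2$ satisfies $\mathcal E'\lesssim\mathcal E+\eps^2$ and $\mathcal E(0)=0$. Thus $\tn Zm\le C\eps$ for as long as $\tn Zm\le1$ and $t\le T$. If $C\eps<1$, continuity in time and the continuation criterion give existence on $[0,T]$, together with \eqref{reg}.

The first bound in \eqref{reg2} follows from \eqref{ansatz}, and the second from \eqref{cont}. The first equation of \eqref{pert} gives $\tn{\nabla\theta}{m-2}\lesssim\eps^2$. The last bound then follows from the Sobolev inequality $\|g\|_{L^\infty}\lesssim\|\nabla g\|_{H^1}$ for $g\in H^2(\Omega)$, applied to $g=\partial^\alpha\theta/\eps$. \qed

\section{$\eps$-independent spatial decay}\label{sec:decay}

Here we control the part of the source that lies far from the origin.

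\begin{proposition}\label{prop:decay}
We have
\begin{gather*}
\nabla^j\sigma,\ \nabla^jP=\OO(\varpi^{2+j})\quad(j=0,1,2),\\
u=\OO(\varpi^3),\qquad\nabla u=\OO(\varpi^4),\qquad\dt u+\nabla\sigma=\OO(\varpi^5).
\end{gather*}
\end{proposition}

Choose $r_0\ge1$ such that the ball $B_{r_0}$ contains $K$ and the spatial support of $f$. By \eqref{reg2}, only the region $|x|\ge8r_0$ matters. We use the momentum equation in the form
\begin{equation}\label{mom}
\dt u-\nu Lu+\nabla P=-u\cdot\nabla u+\mathcal R+f,\qquad\mathcal R:=\eps^2\frac\sigma\rho(\nabla P-\nu Lu).
\end{equation}
We also use $P-\sigma=\eps^2\sigma^2c(\eps^2\sigma)$, where $c$ is a smooth function.

\subsection{A weighted estimate}

\begin{lemma}\label{lm:weight}
For every $\alpha$, we have $\|\varpi^{-1}\partial^\alpha u\|_{L^2\cap L^\infty}\lesssim1$.
\end{lemma}

\begin{proof}
Let $w:=\chi/\varpi$, where $\chi$ is a smooth cutoff, equal to $0$ on $B_{r_0}$ and to $1$ outside $B_{2r_0}$. Then $0\le w\le1/\eps$, and the derivatives of $w$ of positive order are bounded uniformly in $\eps$. Set $Y^2:=\sum_{|\alpha|\le m}\|w\,\partial^\alpha u\|_{L^2}^2$. Apply $\partial^\alpha$ to \eqref{mom} and test with $w^2\partial^\alpha u$.

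By \eqref{reg2}, the pressure term satisfies
\[
\Bigl|\int\partial^\alpha P\,\dv(w^2\partial^\alpha u)\Bigr|\lesssim\|\partial^\alpha P\|_{L^2}\bigl(Y+\eps^{-2}\|\partial^\alpha\dv u\|_{L^2}\bigr)\lesssim Y+1.
\]
This is where the uniform $L^2$ bound on $P$ is needed. The viscous term is dissipative, up to an error $\lesssim\|\nabla\partial^\alpha u\|_{L^2}Y\lesssim Y$. In each term $\partial^\beta u\cdot\nabla\partial^{\alpha-\beta}u$, we put the weight on the first factor and bound the second in $L^\infty$. These terms contribute $\lesssim Y^2$. Finally, $\|w\,\partial^\alpha\mathcal R\|_{L^2}\lesssim\eps$ and $wf=0$.

Hence $(Y^2)'\lesssim Y^2+1$ and $Y(0)=0$, which gives the $L^2$ bound. The $L^\infty$ bound follows by Sobolev embedding.
\end{proof}

\subsection{The Lighthill--Curle equation}

Extend $\sigma$, $P$ and $u$ by zero to $K$. Define
\begin{gather*}
\TT^0:=\rho u\otimes u+(P-\sigma)\mathrm{Id},\qquad b:=-\nu(1+\lambda)\dv u=\nu(1+\lambda)\eps^2aD_tP,\\
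\TT:=\TT^0+b\,\mathrm{Id},\qquad g:=\rho f\,dx\big|_\Omega+Pn\,dS\big|_{\partial\Omega}.
\end{gather*}
Because $u\cdot n=0$, the following hold in the sense of distributions on $\R^3$:
\[
\eps^2\dt\sigma+\dv(\rho u)=0,\qquad\dt(\rho u)+\nabla\sigma+\dv\TT^0=\nu Lu+g.
\]
They give the exact equation of \cite{Li,Cu},
\begin{equation}\label{LC}
(\eps^2\dt^2-\Delta)\sigma=\partial_i\partial_j\TT_{ij}-\dv g.
\end{equation}
By Lemma \ref{lm:weight}, \eqref{reg2} and $\eps\le\varpi$, for every $\alpha$,
\begin{equation}\label{T1}
\|\varpi^{-2}\partial^\alpha\TT^0\|_{L^1\cap L^\infty(\Omega)}\lesssim1,\qquad\|\eps^{-2}\partial^\alpha b\|_{L^2\cap L^\infty(\Omega)}\lesssim1.
\end{equation}
The inequality $\sup_t|h|\le\int_0^T|\dt h|\,dt$ shows that these bounds remain true with the supremum in time taken inside the norms.

Fix a point $x$ with $r=|x|\ge8r_0$. Let $\zeta(y):=\zeta_0(y/r)$, where $\zeta_0$ is a smooth cutoff, equal to $1$ on $B_{1/4}$ and supported in $B_{1/2}$. The function $\zeta$ is held fixed when we differentiate in $x$. By \eqref{LC},
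\begin{equation}\label{split}
\sigma=\underbrace{-\partial_iG[g_i]}_{\sigma_g}+\underbrace{\partial_i\partial_jG[\zeta\TT_{ij}]}_{\sigma_{\rm near}}+\underbrace{G[\partial_i\partial_j((1-\zeta)\TT_{ij})]}_{\sigma_{\rm far}}.
\end{equation}
The tensor $(1-\zeta)\TT$ is smooth, since it vanishes near $K$.

\begin{lemma}\label{lm:near}
For all $j,l\ge0$, at the point $x$,
\[
|\dt^l\nabla^j\sigma_g|\lesssim\varpi^{2+j},\qquad|\dt^l\nabla^j\sigma_{\rm near}|\lesssim\varpi^{3+j}.
\]
Both terms vanish near $x$ if $\eps r>2T$.
\end{lemma}

\begin{proof}
The sources are supported in $|y|\le r/2$, which proves the last assertion. If $\eps r\le2T$, then \eqref{T1} gives, for every $l$,
\[
\int_{|y|\le r/2}\sup_t|\dt^l\TT|\,dy\lesssim1+\eps^2r^{3/2}\lesssim1.
\]
The densities $\rho f$ and $Pn$ of $g$ have bounded time derivatives and fixed compact support. Now let the spatial derivatives fall on the kernel and use \eqref{kernel}.
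\end{proof}

\subsection{Proof of Proposition \ref{prop:decay}}

We estimate $\sigma_{\rm far}$ three times, each time with better information on $\TT$. On the support of $\nabla\zeta$ we have $1/r\lesssim\varpi(y)$. Thus each derivative that falls on $\zeta$ gains a factor $\varpi$.

\emph{Step 1.} Write $\partial^\alpha\sigma_{\rm far}=\partial_iG[\partial^\alpha\partial_j((1-\zeta)\TT_{ij})]$. By \eqref{T1} and \eqref{far1}, this is $\lesssim\varpi(x)^2$. With Lemma \ref{lm:near}, we obtain $\sigma,P=\OO(\varpi^2)$. By \eqref{mom},
\begin{equation}\label{uheat}
(\dt-\nu\Delta)u=-\nabla P+\nu\lambda\nabla\dv u-u\cdot\nabla u+\mathcal R+f.
\end{equation}
The right-hand side is $\OO(\varpi^2)$, by \eqref{cont} and Lemma \ref{lm:weight}. Hence $u=\OO(\varpi^2)$, by \eqref{heat}.

\emph{Step 2.} Now $\TT=\OO(\varpi^4)$. By \eqref{far2}, $|\partial^\alpha\nabla\sigma_{\rm far}|\lesssim\varpi(x)^3$, so $\nabla\sigma,\nabla P=\OO(\varpi^3)$. The right-hand side of \eqref{uheat} is then $\OO(\varpi^3)$, and so is $u$. It follows that
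\begin{equation}\label{T2}
\TT^0=\OO(\varpi^6),\qquad\dv u=-\eps^2\dt P+\OO(\varpi^6).
\end{equation}

\emph{Step 3.} By \eqref{T2}, $\nabla((1-\zeta)\TT)=\OO(\varpi^5)$, uniformly in $r$. Using \eqref{far2} again, we find $\nabla^2\sigma,\nabla^2P=\OO(\varpi^4)$. Differentiating \eqref{uheat} gives $\nabla u=\OO(\varpi^4)$. Moreover, \eqref{T2} now yields $\nabla^2((1-\zeta)\TT)=\OO(\varpi^6)$. For later use, we record the consequence
\begin{equation}\label{farfinal}
|\sigma_{\rm far}|\lesssim\varpi(x)^4,\qquad|\nabla\sigma_{\rm far}|\lesssim\varpi(x)^5.
\end{equation}

Finally, $u\cdot\nabla u$, $\mathcal R$, $f$ and $P-\sigma$ are all $\OO(\varpi^6)$. The curl of \eqref{uheat} therefore gives $\curl u=\OO(\varpi^6)$. Together with \eqref{T2}, this shows that
\[
Lu=(1+\lambda)\nabla\dv u-\curl\curl u=\OO(\varpi^5).
\]
The last claim of the proposition now follows from \eqref{mom}. \qed

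\section{Low Mach number limit in the wave zone}\label{sec:mach}

\begin{proof}[Proof of Theorem \ref{thm:field}]
Existence was shown in Proposition \ref{prop:reg}. For $1\le|x|\le8r_0$, the estimates follow from boundedness. Let $r=|x|\ge8r_0$. It suffices to prove, for $k=0,1$, that
\begin{align}
\nabla^k(\sigma+\dt\phi_1)&=O(\varpi^{3+k})&&\text{in both cases},\label{goal1}\\
\nabla^k(\sigma+\dt\phi_1+\dt\phi_2)&=O(\varpi^{4+k})&&\text{in case (W)}.\label{goal2}
\end{align}
Indeed, $P-\sigma=\OO(\varpi^6)$, and Proposition \ref{prop:decay} gives $u=-\int_0^t\nabla\sigma\,dt'+O(\varpi^5)$.

If $\eps r>2T$, then $\sigma_g$, $\sigma_{\rm near}$, $\phi_1$ and $\phi_2$ vanish near $x$, and \eqref{farfinal} completes the proof. Assume therefore that $\eps r\le2T$. Note that
\[
-\dt\phi_1=-\partial_i\Gamma[F_i],\qquad-\dt\phi_2=\partial_i\partial_j\Gamma[M_{ij}].
\]

\emph{The force.} Put $F^\eps:=\int dg$ and $B^\eps_{ij}:=\int y_j\,dg_i$. Expand the kernel at $x-y$ about $x$. By \eqref{kernel},
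\begin{equation}\label{sg}
\nabla^k\sigma_g=\nabla^k\bigl(-\partial_i\Gamma[F_i^\eps]+\partial_i\partial_j\Gamma[B_{ij}^\eps]\bigr)+O(\varpi^{4+k}).
\end{equation}
By \eqref{reg2}, $F^\eps-F=O(\eps)$ and $B^\eps=O(1)$, and the same holds for their time derivatives. Since $\eps\le\varpi$, estimate \eqref{goal1} follows from \eqref{split}, \eqref{sg}, Lemma \ref{lm:near} and \eqref{farfinal}.

In case (W) there is no surface term, and $\rho-1=\eps^2\sigma$. Hence, again with time derivatives,
\begin{equation}\label{FW}
F^\eps-F=O(\eps^2),\qquad B^\eps_{ij}-\int y_jf_i\,dy=O(\eps^2).
\end{equation}

\emph{The Lighthill tensor.} By \eqref{T2}, $\sup_t|\dt^l\TT|\lesssim\varpi^6+\eps^2\varpi^2$ for every $l$. Since $\eps r\le2T$,
\[
\int_{|y|\le r/2}|y|\,\sup_t|\dt^l\TT(t,y)|\,dy\lesssim1.
\]
Set $M^\eps:=\int\zeta\TT\,dy$. The mean value theorem and \eqref{kernel} give
\begin{equation}\label{sn}
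\nabla^k\sigma_{\rm near}=\nabla^k\partial_i\partial_j\Gamma[M^\eps_{ij}]+O(\varpi^{4+k}).
\end{equation}
By \eqref{reg}, \eqref{T1} and \eqref{T2}, respectively,
\[
\int|\dt^l(\TT^0-v\otimes v)|\lesssim\eps,\qquad
\int(1-\zeta)|\dt^l\TT^0|\lesssim\varpi(x)^2,\qquad
\int\zeta|\dt^lb|\lesssim\eps.
\]
Thus $M^\eps-\int v\otimes v\,dy=O(\varpi(x))$, and the same holds for its time derivatives.

Insert this and \eqref{FW} into \eqref{sn} and \eqref{sg}. Only the symmetric part of $B^\eps$ contributes. Adding \eqref{farfinal}, we obtain \eqref{goal2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:power}]
On the sphere $|x|=R/\eps$ we have $\varpi\lesssim\eps$ and $dS_x=\eps^{-2}dS_X$, where $X=\eps x$. By \eqref{dipole},
\[
P=-\eps^2\dt\Phi_1+O(\eps^3),\qquad u=\eps^3\nabla_X\Phi_1+O(\eps^4).
\]
In part (b), $I$ is constant from time $t_0$ on. Hence $\dt\phi_1=0$ and $\nabla\phi_1=\bar u$ on the sphere when $s\ge t_0$. By \eqref{quadrupole},
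\[
P=-\eps^3\dt\Phi_2+O(\eps^4),\qquad u-\bar u=\eps^4\nabla_X\Phi_2+O(\eps^5).
\]
It remains to compute $-\int_{|X|=R}\dt\Phi_k\,\partial_r\Phi_k\,dS$, where now $r=|X|$.

Let $\Psi(s,X):=\Phi_k(s+r,X)$. Then $\Psi=O(r^{-1})$ and $\nabla\Psi=O(r^{-2})$, and the same holds for $\Psi_s$. The wave equation for $\Phi_k$ becomes $\Delta\Psi=\frac2r\partial_r(r\Psi_s)$. Integration by parts gives
\[
\partial_sS_k=-\int_{r=R}\Psi_s\Psi_r\,dS+\int_{r=R}\Psi_s^2\,dS-\lim_{r\to\infty}\int_{\mathbb S^2}(r\Psi_s)^2d\omega.
\]
Since $\dt\Phi_k=\Psi_s$ and $\partial_r\Phi_k=\Psi_r-\Psi_s$, it follows that
\[
-\int_{r=R}\dt\Phi_k\,\partial_r\Phi_k\,dS=\partial_sS_k+\lim_{r\to\infty}\int_{\mathbb S^2}(r\Psi_s)^2d\omega.
\]
The limit of $-4\pi r\Psi_s$ is $\omega\cdot F'(s)$ for $k=1$, and $\omega_i\omega_jM_{ij}''(s)$ for $k=2$. For a vector $\xi$ and a symmetric matrix $A$,
\[
\int_{\mathbb S^2}(\omega\cdot\xi)^2d\omega=\frac{4\pi}3|\xi|^2,\qquad
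\int_{\mathbb S^2}(\omega_i\omega_jA_{ij})^2d\omega=\frac{4\pi}{15}\bigl(2|A|^2+(\tr A)^2\bigr).
\]
This proves \eqref{six} and \eqref{eight}.

The total energy flux contains two more terms. The advected energy has density $\lesssim|u|^2+\eps^2\sigma^2\lesssim\eps^6$, so it contributes $O(\eps^7)$. The viscous stress contributes at most $C\eps^{-2}\sup|u||\nabla u|$. This is $O(\eps^5)$ in (a). In (b) with $I(t_0)=0$, we have $u=O(\eps^4)$ on the sphere, so it is $O(\eps^6)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cauchy}]
System \eqref{pert} still holds, now with $Z(0)=(0,-\eps q(0))=O(\eps)$ in $H^3$. We repeat Lemma \ref{lm:time} with spatial derivatives only, under the assumption $\|Z\|_{H^3}\le1$.

The only change concerns the commutators that contain $\dt Z$. We have $\|\nabla(\rho,a)\|_{H^2}\lesssim\eps$, while \eqref{pert} gives
\[
\|\dt Z\|_{H^2}\lesssim\eps^{-1}\|Z\|_{H^3}+\nu\|\nabla\psi\|_{H^3}+\eps.
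\]
These commutators are therefore bounded by $C(\|Z\|_{H^3}+\eps\nu\|\nabla\psi\|_{H^3}+\eps^2)$. The middle term is absorbed by the dissipation. Gr\"onwall's inequality and the continuation criterion in $H^3$ give existence on $[0,T]$, with $\|Z\|_{H^3}\lesssim\eps$. In particular,
\[
\|\sigma\|_{L^2}\lesssim1,\qquad\|\TT^0-v\otimes v\|_{L^1}\lesssim\eps.
\]

We have $\sigma(0)=\dt\sigma(0)=0$. By \eqref{LC}, the function $\tilde\sigma(t,X):=\eps^{-3}\sigma(t,X/\eps)$, extended by zero, solves
\[
(\dt^2-\Delta_X)\tilde\sigma=\partial_{X_i}\partial_{X_j}\bigl[\mathbf 1_{t>0}\,\eps^{-3}\TT_{ij}(t,X/\eps)\bigr].
\]
Test the bracket with $\varphi\in C_c^\infty((-\infty,T)\times\R^3)$. The contribution of $\TT^0$ is
\[
\int_0^T\!\!\int\TT^0(t,x)\varphi(t,\eps x)\,dx\,dt\longrightarrow\int_0^TM(t)\varphi(t,0)\,dt.
\]
Next, $b=\nu(1+\lambda)\eps^2(\dt\sigma+\dv(\sigma u))$. After an integration by parts, its contribution is $O(\eps^2\eps^{-3/2})$.

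So the bracket converges to $M(t)\delta_0$ in $\mathcal D'$. Convolution with the retarded fundamental solution is continuous on distributions supported in $t\ge0$, and the theorem follows.
\end{proof}

\section{Solutions of the incompressible equations}\label{sec:limit}

We first explain the condition on $q$ in \eqref{smooth}. If $v$ satisfies \eqref{smooth}, then so does $\nabla q$, and we normalize $q$ to lie in $L^6$. After extension by zero,
\[
-\Delta q=\partial_i\partial_j(v_iv_j)-\dv\bigl(f+qn\,dS|_{\partial\Omega}\bigr).
\]
Hence $|\hat q(\xi)|\lesssim1+|\xi|^{-1}$, which is square integrable near $\xi=0$. Together with $\nabla q\in L^2(\Omega)$, this gives $q\in L^2$. The same argument applies to the time derivatives.

Also, every smooth, compactly supported, divergence-free vorticity in $\R^3$ belongs to a field $\mathbb PA_0$ with $A_0\in C_c^\infty$. Indeed, its velocity is a gradient $\nabla\varphi$ outside a ball. One subtracts $\nabla(\chi\varphi)$, where $\chi$ vanishes near that ball and equals $1$ near infinity.

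\begin{proof}[Proof of Theorem \ref{thm:limit}]
(a) Consider the formal Taylor series at $t=1$ of the solution to
\[
\dt A=\nu\Delta A+\mathbb PA\times\curl A,\qquad A(1)=A_0.
\]
All its coefficients are smooth and supported in $\operatorname{supp}A_0$. By Borel's lemma, some $A\in C_c^\infty((0,2)\times\R^3)$ has this Taylor series. For $t\le1$, set
\[
f:=\dt A-\nu\Delta A-\mathbb PA\times\curl A.
\]
This function vanishes to infinite order at $t=1$, so it extends smoothly by zero. The field $v=\mathbb PA$ solves \eqref{IF} on $[0,1]$. Since $\int v\times\curl v\,dx=0$, we have $I(1)=\int A_0\,dx$.

(b) We take $A_0\in C_c^\infty$ divergence-free, axisymmetric about the $x_3$-axis, and without swirl. Then $\int A_0\,dx=0$ and $v(1)=A_0$. For such data, the Euler equations have a global smooth solution \cite{UY,MB}.

By conservation of energy, $M$ is bounded on $[1,\infty)$. If $M''\equiv0$ there, then $M$ is constant. It therefore suffices to arrange that $M_{33}'(1)\ne0$. We have
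\[
M_{33}'(1)=-2\,\mathcal C(A_0),\qquad\mathcal C(V):=\int V_3\,\partial_3q[V]\,dx,\qquad q[V]:=(-\Delta)^{-1}\partial_i\partial_j(V_iV_j).
\]

Choose a field $V$ of the above type with $\int V_3^2\ne\int V_1^2$. This is possible because the map $V\mapsto(\kappa V_1,\kappa V_2,V_3)(x_1,x_2,\kappa x_3)$ preserves the class and multiplies the ratio $\int V_1^2/\int V_3^2$ by $\kappa^2$. By axisymmetry, as $|x|\to\infty$,
\[
q[V]=c_0\,\partial_3^2|x|^{-1}+O(|x|^{-4}),\qquad c_0=\frac1{4\pi}\int(V_3^2-V_1^2)\,dx\ne0,
\]
and this expansion may be differentiated. Let $\varrho$ be the distance to the axis. Then $\partial_\varrho\partial_3q[V]\ne0$ at some point off the axis and outside $\operatorname{supp}V$.

Let $\Lambda(\varrho,x_3)\ge0$ be a bump function supported in a small neighbourhood of that point. Define a field $W$ of the same type by $W_\varrho=-\varrho^{-1}\partial_3\Lambda$ and $W_3=\varrho^{-1}\partial_\varrho\Lambda$. The supports of $V$ and $W$ are disjoint, so $q[V+\tau W]=q[V]+\tau^2q[W]$. The coefficient of $\tau$ in the polynomial $\mathcal C(V+\tau W)$ is therefore
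\[
\int W_3\,\partial_3q[V]\,dx=-2\pi\iint\Lambda\,\partial_\varrho\partial_3q[V]\,d\varrho\,dx_3\ne0.
\]
Hence $\mathcal C(V+\tau W)\ne0$ for some $\tau$, and we take $A_0=V+\tau W$.
\end{proof}

\end{document}
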